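\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}

\title{Short Hardness Proofs for Proper Conflict-Free Coloring of\\
Undirected Path and Chordal Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is conflict-free if every nonempty open neighborhood
contains some color exactly once. Das and Santra proved that it is
NP-complete to decide whether a connected undirected path graph $G$ has
such a coloring with $\omega(G)$ colors, even when the host tree is a
given star and $\omega(G)+1$ colors are known to suffice. We give a short
proof of this theorem by a direct reduction from graph 3-colorability.
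The center of the star leaves three colors unused, and each vertex of the
input graph becomes a clique that must omit one of the three. We also
shorten the proof of their second hardness theorem, on chordal bipartite
graphs, by treating all fixed palette sizes $k\ge4$ with one construction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A neighbor of a vertex $v$ in a colored graph is a \emph{witness} for $v$
if no other neighbor of $v$ has the same color. A proper coloring is
\emph{conflict-free} when every nonisolated vertex has a witness. To see
what this demands, let two cliques share a single vertex $v$. If both use
the whole palette, then $v$ sees every other color twice and has no
witness. A witness for $v$ must have a color that one of the two cliques
omits. Our main proof is built from this example.

Write $\pcf(G)$ for the least number of colors in a proper conflict-free
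coloring of $G$, and $\omega(G)$ for the clique number. The notion was
introduced by Fabrici et al.~\cite{FLRS}. Caro et al.~\cite{CPS} proved
hardness on general graphs by reductions from ordinary coloring. For every
fixed palette of size at least three, NP-completeness was shown on
bipartite graphs by Ahn, Im, and Oum~\cite{AIO}, and on perfect elimination
bipartite graphs by Pradhan and Sharma~\cite{PS}. The latter paper also
gives linear-time algorithms for block and proper interval graphs.

The closest work is that of Das and Santra~\cite{DS}. Their main theorem
says that testing $\pcf(G)=\omega(G)$ is NP-complete on undirected path
graphs. Its proof encodes \textsc{3-SAT} in a multigraph with a doubled
four-cycle for each variable, a vertex for each clause, and a hub. A
counting argument forces the colors omitted by certain cliques to form
perfect matchings in this multigraph. They also prove hardness on chordal
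bipartite graphs, with one reduction for four colors and another for
larger palettes. (They report an earlier hardness result at the clique
number for a different class, the well-partitioned chordal graphs. We have
not seen that proof.)

\medskip
\noindent\textbf{Our results.}
Both theorems below are due to Das and Santra. Our contribution is the
proofs, which are independent of each other and use no lemma
of~\cite{DS}.
\begin{enumerate}[leftmargin=*]
\item \textbf{Undirected path graphs.}
We prove the main theorem of~\cite{DS} in full, including the star
representation and the bound $\omega(G)+1$ (Theorem~\ref{thm:path}). The
reduction starts from an arbitrary graph with a pendant edge added at each
vertex. It needs no variable or clause gadgets, parallel edges, central
padding vertices, or matching argument.

\item \textbf{Chordal bipartite graphs.}
We prove NP-completeness for every fixed $k\ge4$ by a single reduction,
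with no case distinction on $k$ (Theorem~\ref{thm:bip}).
\end{enumerate}

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:path} contains
the main proof, Section~\ref{sec:bip} treats chordal bipartite graphs, and
Section~\ref{sec:conclusion} lists some questions.

\section{Notation and preliminaries}
\label{sec:prelim}

Graphs are finite and simple. The open and closed neighborhoods of $v$ are
$N(v)$ and $N[v]$. A \emph{PCF $k$-coloring} is a proper conflict-free
coloring with colors from $[k]=\{1,\dots,k\}$. Clearly
$\pcf(G)\ge\omega(G)$. A vertex whose neighborhood is a nonempty clique
has a witness in every proper coloring.

An \emph{undirected path graph} is the intersection graph of a family of
paths in a host tree~\cite{Gavril}. Paths may be repeated and may have
only one vertex. A \emph{chordal bipartite graph} is a bipartite graph
whose induced cycles all have length four.

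The only outside results we use are the NP-completeness of the following
two problems~\cite[GT4 and SP4]{GJ}. \textsc{3-Colorability} asks whether
a graph has a proper coloring with three colors. \textsc{Set Splitting}
gives subsets $D_1,\dots,D_m$ of a finite set $A$, each of size two or
three, and asks for a two-coloring of $A$ in which no $D_j$ is
monochromatic.

\section{Hardness on undirected path graphs}
\label{sec:path}

From~\cite{DS} we take the idea of representing the edges of an auxiliary
graph by leaf-to-leaf paths in a star, filling each leaf to a prescribed
size, and studying the colors omitted there. In that paper the central
clique uses every color, so an omitted color names a central vertex, and
gadgets are needed to control which one. We make the central clique three
vertices smaller than the palette. A pendant edge then forces an omitted
color to be one of the three left over, and an ordinary edge forces two
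omitted colors to differ. The second effect is analogous to that of a
subdivided edge in~\cite{AIO}.

\begin{theorem}
\label{thm:path}
It is NP-complete to decide whether a connected undirected path graph $G$
has a PCF $\omega(G)$-coloring. This remains true when $G$ is given with a
representation by paths in a star and satisfies
$\pcf(G)\in\{\omega(G),\omega(G)+1\}$.
\end{theorem}

\begin{proof}
A clique of some size $k$ together with a PCF $k$-coloring certifies a
positive answer, so the problem is in NP. For hardness, let $F$ be a
nonempty instance of \textsc{3-Colorability}.

\medskip
\noindent\textbf{The path graph.}
Form $J$ from $F$ by adding a pendant edge $vv'$ at every vertex $v$, and
put $K=|E(J)|+3$. Take a star with center $o$ and leaf set $V(J)$. For
each edge $xy$ of $J$ take the path $x,o,y$, which we also call $xy$, and
let $C$ be the set of these paths. Add one-vertex paths at the leaves
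until the set $Q_x$ of all paths through the leaf $x$ has the following
size:
\[
|C|=K-3,\qquad |Q_v|=K-1,\qquad |Q_{v'}|=K\qquad(v\in V(F)).
\]
Let $G$ be the intersection graph of these $O(K^2)$ paths.

Thus $G$ is the union of the cliques $C$ and $Q_x$. It is connected, as
every $Q_x$ meets $C$. The closed neighborhood of a vertex outside $C$ is
one of the cliques $Q_x$. Hence $\omega(G)=K$, and the vertices outside
$C$ have witnesses in every proper coloring. For $e=xy\in C$ we have
\begin{equation}
\label{eq:nbhd}
N[e]=C\cup Q_x\cup Q_y,\qquad Q_x\cap Q_y=\{e\}.
\end{equation}

\medskip
\noindent\textbf{Spare colors.}
Consider a proper $K$-coloring of $G$, and call the three colors absent
from $C$ \emph{spare}. Each $Q_{v'}$ uses all colors, and each $Q_v$ omits
exactly one color $\varphi(v)$. By~\eqref{eq:nbhd}, a color present on
both $Q_x$ and $Q_y$ is either the color of $xy$ or is repeated in
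$N(xy)$. So a witness for $xy$ must have a color omitted by $Q_x$ or
$Q_y$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item \emph{The vertex $vv'$ has a witness if and only if $\varphi(v)$ is
spare.} The only candidate color is $\varphi(v)$. It occurs on exactly one
vertex $w$ of $Q_{v'}$. Since $w\notin Q_v$, we have $w\ne vv'$, and so
$w\notin C$. Thus $w$ is a witness exactly when $\varphi(v)$ is absent
from $C$.

\item \emph{If $uv\in E(F)$ and $\varphi(u),\varphi(v)$ are spare, then
$uv$ has a witness if and only if $\varphi(u)\ne\varphi(v)$.} If the two
colors are equal, the only candidate color does not occur in $N(uv)$. If
they differ, $\varphi(u)$ occurs once on $Q_v$ and nowhere on
$C\cup Q_u$.
\end{enumerate}
Therefore the coloring is conflict-free if and only if $\varphi$ is a
proper coloring of $F$ with the three spare colors.

Moreover, every map $\varphi$ from $V(F)$ to three given colors arises
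from a proper $K$-coloring in which those colors are spare. Color $C$
injectively with the other $K-3$ colors. Then extend injectively to each
$Q_{v'}$, and to each $Q_v$ while avoiding $\varphi(v)$. These extensions
do not interfere, because the sets $Q_x\setminus C$ are disjoint and have
no edges between them. Hence $G$ has a PCF $K$-coloring if and only if $F$
is 3-colorable.

\medskip
\noindent\textbf{One extra color.}
Take a proper $K$-coloring in which every $\varphi(v)$ is spare, and
recolor one vertex $vv'$ with the new color $K+1$. This vertex keeps the
witness given by (a), and it is now a witness for every other vertex of
$C$. So $\pcf(G)\le K+1$.
\end{proof}

\section{Chordal bipartite graphs}
\label{sec:bip}

\begin{theorem}
\label{thm:bip}
For each fixed $k\ge4$, it is NP-complete to decide whether a chordal
bipartite graph has a PCF $k$-coloring.
\end{theorem}

We keep three devices from~\cite{DS}: test vertices that force many colors
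on a set of points, two-vertex connectors for occurrences of variables,
and complete joins that destroy long induced cycles. The change is that
each clause receives its own pair of tested groups, in place of groups
shared by all clauses. This removes one family of anchors and the separate
treatment of $k=4$. We also test only dyadic intervals, which shortens the
verification of the graph class.

A \emph{group of rank $r\ge1$} has \emph{points} $p_1,\dots,p_{2^{r-1}}$.
For each interval $\{q2^s+1,\dots,(q+1)2^s\}\subseteq[2^{r-1}]$, with
integers $q,s\ge0$, it has a \emph{test} vertex adjacent to exactly the
points indexed by that interval. Any two such intervals are nested or
disjoint. The next lemma is the standard halving argument for
conflict-free colorings of intervals; see~\cite{ELRS}. Let $\nu(i)$ be the
exponent of two in~$i$.

\begin{lemma}
\label{lem:group}
If every test in a group of rank $r$ has a witness, then the points use at
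least $r$ colors. Conversely, coloring $p_i$ with $2+\nu(i)$ gives every
test a witness. This coloring uses the colors $2,\dots,r+1$, and for
$r\ge2$ it uses each of $r$ and $r+1$ once.
\end{lemma}

\begin{proof}
The lower bound is clear for $r=1$. For $r\ge2$, the test adjacent to all
points has its witness in one half of them. The other half avoids that
color and, by induction, uses at least $r-1$ colors. For the converse, the
last index in a tested interval of length $2^s$ is its only multiple of
$2^s$. The colors $r$ and $r+1$ occur only at $i=2^{r-2}$ and $i=2^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Membership in NP is clear. Let $D_1,\dots,D_m\subseteq A$ be an instance
of \textsc{Set Splitting} with $m\ge1$.

\medskip
\noindent\textbf{The graph.}
Start with the vertex set $A$ and a group of rank $k-1$ with point set
$B$. For each $j$, add a vertex $g_j$ and two groups of rank $k-3$ with
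point sets $X_j$ and $Y_j$. Put $Z_j=X_j\cup Y_j\cup\{g_j\}$. Make $A$
complete to $B$ and to every $Z_j$. For each $a\in D_j$, add a path
$a,t_{aj},u_{aj}$ with two new vertices. Make
$U_j=\{u_{aj}:a\in D_j\}$ complete to $Z_j$. The graph has polynomial size
for fixed $k$. It is bipartite, with $A$, the sets $U_j$, and the tests on
one side.

Suppose that $H$ is an induced cycle of length at least six. No two
vertices of $H$ have nested neighborhoods. If $H$ contains a test $z$,
take a subpath $z,p,y$ of $H$. Then $y$ is another test of the same group
containing $p$, or is complete to the points of that group. In both cases
$N(y)$ and $N(z)$ are nested, so $H$ contains no test. If $H$ contains
$t_{aj}$, it has a subpath $a,t_{aj},u_{aj},z$ with $z\in Z_j$, and $az$ is
a chord. Next, $H$ avoids $A$, since a vertex of $A$ is adjacent to all
remaining vertices on the opposite side. Only isolated vertices and
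disjoint complete bipartite graphs are left, a contradiction.

\medskip
\noindent\textbf{From a coloring to a splitting.}
Let $c$ be a PCF $k$-coloring. By Lemma~\ref{lem:group}, $B$ uses at least
$k-1$ colors. Hence $A$ is monochromatic, say with color $1$, and $B$ uses
all other colors. For $a\in A$, let $f(a)$ be the color of a witness for
$a$. This color occurs on $B$, so it occurs on no $Z_j$ and on no
$t_{aj}$.

Fix $j$. The vertex $t_{aj}$ has a witness and has degree two, so
$c(u_{aj})\ne1$. The vertex $g_j$ sees color $1$ repeatedly, so its
witness lies in $U_j$, and $U_j$ uses at least two colors. Each of $X_j$
and $Y_j$ uses at least $k-3$ colors, while avoiding $1$ and the colors of
$U_j$. It follows that $U_j$ uses a set $S_j$ of exactly two colors, and
that $X_j$ and $Y_j$ both use every color of
$P_j=[k]\setminus(\{1\}\cup S_j)$. In particular, $f(a)\in S_j$ for every
$a\in A$.

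Let $a\in D_j$. Properness gives $c(g_j)\in P_j$, and each color of $P_j$
is repeated in $N(u_{aj})$. So the witness for $u_{aj}$ is $t_{aj}$, and
$c(t_{aj})\in S_j$. Both $f(a)$ and $c(u_{aj})$ lie in $S_j$ and differ
from $c(t_{aj})$, so they are equal. Thus $f$ maps $A$ into the
two-element set $S_1$ and takes two values on every $D_j$.

\medskip
\noindent\textbf{From a splitting to a coloring.}
Suppose that $f\colon A\to\{k-1,k\}$ takes both values on every $D_j$.
Give $A$ color $1$, give each $g_j$ color $2$, and color all points as in
Lemma~\ref{lem:group}. Then $Z_j$ uses only colors in $\{2,\dots,k-2\}$.
Give $u_{aj}$ color $f(a)$ and $t_{aj}$ the other color in $\{k-1,k\}$.
Give all tests color $1$, except that the degree-one test at each $b\in B$
receives a color different from $1$ and from the color of $b$. This
coloring is proper.

The tests have witnesses by Lemma~\ref{lem:group}. Each point of $B$ is
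witnessed by its degree-one test, and each $a\in A$ by the unique point of
$B$ with color $f(a)$. The vertices $t_{aj}$ and $u_{aj}$ witness each
other. Finally, a vertex of $Z_j$ sees only color $1$ outside $U_j$. The
two or three vertices of $U_j$ use both $k-1$ and $k$, so one of them is a
witness.
\end{proof}

\section{Concluding questions}
\label{sec:conclusion}

In the graphs built for Theorem~\ref{thm:path}, every maximal clique has
at least $\omega(G)-3$ vertices, so hardness holds under this further
restriction. With two spare colors our construction would encode only
bipartiteness. Is the problem still hard for paths in a star when every
maximal clique has at least $\omega(G)-2$ vertices?

Our proofs do not settle the questions left in~\cite{DS}. These include
the complexity of testing $\pcf(G)=\omega(G)$ on interval and strongly
chordal graphs, and of PCF 3-coloring on chordal bipartite graphs.

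\end{document}
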